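\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}

\title{The triangular group acts analytically on every surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ST(n+1)$ be the group of real upper triangular matrices of size $n+1$ with positive diagonal and determinant $1$. We prove Hirsch's conjecture that $\ST(3)$ acts effectively and analytically on every surface, compact or not. The corresponding statement for $\ST(n+1)$ and $n$-manifolds is false for each $n\geq 4$. More precisely, a manifold of finite homotopy type with such an action has a tangent bundle which is stably a sum of line bundles. On open manifolds this is the only obstruction to an action of the Lie algebra. After multiplying by a Euclidean space of large dimension, it is also the only obstruction to an action of the group.
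\end{abstract}

\section{Preliminaries}\label{pre}

\subsection{Introduction}

A basic problem on transformation groups is to decide on which manifolds a given Lie group can act effectively. Continuous and smooth actions of solvable groups can often be built inside a ball and extended by the identity. A real analytic action has no such localization, so it has to adapt to the topology of the whole manifold. A natural test case is the triangular group $\ST(n+1)$, which acts on $\R^n$ by affine maps.

In dimension one this is the affine group, which acts on the line and on the circle.

In dimension two the group $\ST(3)$ has derived length $3$, the largest value allowed by a theorem of Epstein and Thurston \cite{ET}. Turiel showed that it acts effectively and analytically on all compact surfaces (see \cite{Tu} and \cite[Theorem 3]{H10}). Hirsch then proposed the following in \cite{H10}.

\medskip
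\noindent{\bf Hirsch's conjecture:} The group $\ST(3)$ acts effectively and analytically on every surface.
\medskip

In higher dimension, Hirsch obtained effective analytic actions of the Lie algebra $\mathfrak{sl}(n+1,\R)$ on all parallelizable open $n$-manifolds, and, for $n=2$, on all open surfaces \cite[Corollary 6]{H10}. The vector fields involved need not be complete, so this does not give actions of groups. Two questions arise:
\begin{enumerate}
\item Does $\ST(n+1)$ act effectively and analytically on every $n$-manifold?
\item On which open $n$-manifolds does its Lie algebra $\st(n+1)$ act in this way?
\end{enumerate}

We prove Hirsch's conjecture in theorem \ref{surfaces}. The surface may be non-orientable, of infinite type, and have boundary. The group may be enlarged to the group of triangular polynomial automorphisms of the plane of any bounded degree.

For $n\geq 4$ the answer to the first question is no: for instance, $\ST(5)$ has no effective analytic action on $\CP^2$. The reason is that the root vectors, being homogeneous for the diagonal subalgebra, force this subalgebra to look locally like the action of a torus on a toric variety. As a result the tangent bundle is stably a sum of line bundles over every compact set (theorem \ref{obstruction}). We also prove two converses, theorems \ref{open} and \ref{stable}. This answers the second question for all manifolds of finite homotopy type. In the first question only the case $n=3$ is left, and we do not decide it.

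Some ingredients have a history. Blowing up fixed points and gluing along the resulting spheres is a technique of Katok and Lewis \cite{KL}; we use a weighted form of it. Lemma \ref{crossing} is a real variant of the characterization of normal crossing divisors by closed logarithmic forms \cite{Sa,Fa}. The splitting of the tangent bundle is analogous to the one known for small covers \cite{DJ}. The proof of theorem \ref{open} follows Haefliger's method \cite{Ha} for putting structures on open manifolds.

Here is the plan. The remainder of section {\em \ref{pre}: Preliminaries} fixes the notation and states the results we quote. Section {\em \ref{two}: Actions on surfaces} proves the conjecture. Section {\em \ref{high}: When does the triangular group act?} contains the obstruction and its converses. Section \ref{final} is about dimension three and the remaining problems.

\subsection{Notations and definitions}

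Manifolds are smooth, Hausdorff, second countable and, unless stated otherwise, connected. Only the surfaces of section \ref{two} may have a boundary. A manifold is {\em open} if it is non-compact and has no boundary. It has {\em finite homotopy type} if it is homotopy equivalent to a finite complex. In a sum of vector bundles, $\R^k$ is the trivial bundle.

\begin{definition}
A manifold $M$ is {\em stably split} if $TM\oplus\R^k\cong L_1\oplus\cdots\oplus L_N$ for some $k$ and some real line bundles $L_1,\dots,L_N$.
\end{definition}

An action is {\em analytic} if it is analytic for some real analytic structure compatible with the smooth one. Without boundary the choice of this structure is immaterial, as it is unique up to analytic diffeomorphism \cite{Gra}. An action of a Lie algebra is a homomorphism to the Lie algebra of vector fields tangent to the boundary. It is {\em effective} if it is injective. All actions below are analytic.

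We identify $\ST(n+1)$ with the group of affine maps of $\R^n$ whose linear part is upper triangular with positive diagonal. Put $y_{n+1}:=1$. Then $\st(n+1)$ is spanned by the fields
\begin{equation}\label{standard}
\theta_i=y_i\partial_{y_i}\quad(1\leq i\leq n),\qquad D_{ij}=y_jy_i^{-1}\theta_i\quad(1\leq i<j\leq n+1).
\end{equation}

For $d\geq 1$, let $J_d$ be the group of maps
\[ (x,y)\mapsto(\lambda x+P(y),\ \mu y+\nu),\qquad \lambda,\mu>0,\quad \nu\in\R,\quad P\in\R[y],\quad \deg P\leq d. \]
Thus $J_1=\ST(3)$. The Lie algebra $\jj_d$ of $J_d$ is spanned by
\begin{equation}\label{jd}
E_1=x\partial_x,\qquad E_2=y\partial_y,\qquad y^{-1}E_2,\qquad y^kx^{-1}E_1\quad(0\leq k\leq d).
\end{equation}
The groups $\ST(n+1)$ and $J_d$ are simply connected and have trivial centre. So an action of one of them is effective as soon as the action of its Lie algebra is.

\subsection{Three known results}

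\begin{theorem}[Palais \cite{Pa}]\label{palais}
If a finite dimensional Lie algebra acts on $M$, and the elements of a basis act by complete fields, then the action integrates to an action of the simply connected Lie group.
\end{theorem}

\begin{theorem}[Gromov \cite{Gro}, Phillips \cite{Ph}]\label{GP}
Let $M$ be an open manifold, and let $V$ be a foliated manifold with normal bundle $\nu$. If there is a vector bundle map $TM\to\nu$ which is surjective on each fibre, then there is a smooth map $M\to V$ transverse to the foliation.
\end{theorem}

\begin{theorem}[Mazur \cite{Ma}, Hirsch \cite{H66}]\label{MH}
Let $g:X\to Y$ be a homotopy equivalence of manifolds of the same dimension, without boundary and not necessarily compact. If $g^*TY$ is stably isomorphic to $TX$, then $X\times\R^j$ and $Y\times\R^j$ are diffeomorphic for all large $j$.
\end{theorem}

\section{Actions on surfaces}\label{two}

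Fix $d\geq 1$. This section is devoted to the next theorem, whose case $d=1$ is Hirsch's conjecture.

\begin{theorem}\label{surfaces}
The group $J_d$ acts effectively and analytically on every surface, with or without boundary.
\end{theorem}

We will assemble the surface from compact pieces, joined along invariant curves. No trajectory can then leave its piece, and this gives completeness.

\subsection{Two local models}

A nonzero vector $u=(u_1,u_2)\in\Z^2$ is a {\em wall weight} if $u_1,u_2$ are even and $u_1\geq du_2\geq 0$. Put $e:=(-1,0)$ and $f:=(0,-1)$. A vector is {\em admissible} if it is a wall weight or one of $e,f$.

Let $u,v$ be linearly independent admissible vectors, and let $\eps=(\eps_1,\eps_2)$ be a pair of signs. On the plane with coordinates $s,t$ define
\begin{equation}\label{plane}
x=\eps_1s^{-u_1}t^{-v_1},\qquad y=\eps_2s^{-u_2}t^{-v_2}.
\end{equation}
Let $w$ be a wall weight of the form $w=\alpha u+\beta v$ with $\alpha\beta>0$. On the cylinder $\R\times S^1$ with coordinates $r,\varphi$, write $C=\cos\varphi$, $S=\sin\varphi$, and define
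\begin{equation}\label{cylinder}
x=\eps_1r^{-w_1}C^{-u_1}S^{-v_1},\qquad y=\eps_2r^{-w_2}C^{-u_2}S^{-v_2}.
\end{equation}
As $w$ is even, (\ref{cylinder}) is the composition of (\ref{plane}) with
\[ \pi(r,\varphi):=(|r|^\alpha C,\ |r|^\beta S). \]
The function $\Delta:=\alpha C^2+\beta S^2$ has no zero, and $\pi$ is an analytic diffeomorphism from each of the halves $r>0$ and $r<0$ onto $\R^2\setminus\{0\}$. The maps (\ref{plane}) and (\ref{cylinder}) are local diffeomorphisms where $st\neq0$, respectively $rCS\neq0$. On these sets we can pull back the fields (\ref{jd}).

\begin{lemma}\label{models}
The pulled back fields extend to analytic actions of $\jj_d$ on the whole plane and on the whole cylinder. On the cylinder they are tangent to the circle $r=0$. If $u$ is a wall weight, they are also tangent to $s=0$, respectively to $C=0$.
\end{lemma}

\begin{proof}
In the plane we have
\[ s\partial_s=-u_1E_1-u_2E_2,\qquad t\partial_t=-v_1E_1-v_2E_2. \]
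So $E_1$ and $E_2$ are combinations of $s\partial_s$ and $t\partial_t$ with constant coefficients. The other fields in (\ref{jd}) are
\[ \pm s^{u_2}t^{v_2}E_2,\qquad \pm s^{u_1-ku_2}t^{v_1-kv_2}E_1. \]
The exponent of $s$ is negative in just two cases: in the first field when $u=f$, and in the second when $u=e$. In both cases the exponent is $-1$, and the field $E_i$ which it multiplies is $s\partial_s$. The same holds for $t$ and $v$. Hence there are no poles, and the fields are tangent to $s=0$ if $u$ is a wall weight.

Under $\pi$, the fields $s\partial_s$ and $t\partial_t$ become
\[ \frac{C}{\Delta}\,(C\,r\partial_r-\beta S\,\partial_\varphi),\qquad
\frac{S}{\Delta}\,(S\,r\partial_r+\alpha C\,\partial_\varphi). \]
These are analytic on the cylinder and divisible by $C$ and by $S$, respectively. The other fields in (\ref{jd}) are now
\[ \pm r^{w_2}C^{u_2}S^{v_2}E_2,\qquad \pm r^{w_1-kw_2}C^{u_1-ku_2}S^{v_1-kv_2}E_1. \]
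The exponents of $r$ are nonnegative, and a factor $C^{-1}$ or $S^{-1}$ cancels as before. In every field the coefficient of $\partial_r$ is divisible by $r$. If $u$ is a wall weight, the coefficient of $\partial_\varphi$ is divisible by $C$.
\end{proof}

\subsection{Connected sums}

\begin{definition}
Let $\jj_d$ act on a surface. An interior point has {\em type} $(u,v,\eps)$ if some chart $(s,t)$ centred at it carries the action to the one defined by (\ref{plane}). For a boundary point we ask in addition that $u$ is a wall weight and that the surface is given by $s\geq0$.
\end{definition}

Let $\jj_d$ act on a possibly disconnected surface $N$. Let $p\neq p'$ be points of the same type $(u,v,\eps)$, both interior or both on the boundary, with chosen charts. Let $w=\alpha u+\beta v$ be a wall weight with $\alpha,\beta>0$.

Remove $p$ and $p'$, and take a thin strip $|r|<\delta$ of the cylinder (\ref{cylinder}); for boundary points take only its part $C\geq0$. Use $\pi$ to identify the side $r>0$ with a punctured neighbourhood of $p$, and the side $r<0$ with a punctured neighbourhood of $p'$. We call the result the {\em sum at $p,p'$ with weight $w$}, and the curve $r=0$ its {\em neck}.

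\begin{lemma}\label{sum}
The sum is an analytic surface with an action of $\jj_d$. This action is the given one on $N\setminus\{p,p'\}$, and is tangent to the neck. Topologically, the sum arises from $N$ by deleting small discs (or half-discs) around $p,p'$ and identifying the two resulting circles (or arcs) through the charts.
\end{lemma}

\begin{proof}
The identifications are analytic and respect the fields, so lemma \ref{models} gives the action and the tangency. As $\alpha,\beta>0$, attaching the side $r\geq0$ replaces $p$ by the circle or arc of its weighted polar angles $\varphi$. Up to homeomorphism this is the same as deleting a small open disc or half-disc. The side $r\leq 0$ does the same at $p'$, and equal angles are identified.
\end{proof}

The construction is local. It can therefore be carried out simultaneously at any closed discrete set of disjoint pairs.

\subsection{Compact pieces}

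We will use the wall weights
\[ a:=(4d,4),\qquad b:=a+2f=(4d,2),\qquad b+2f=(4d,0),\qquad a+b=(8d,6). \]
A point is {\em marked} if it has type $(a,b,(+,+))$. In its chart,
\begin{equation}\label{marked}
x=(st)^{-4d},\qquad y=s^{-4}t^{-2}.
\end{equation}
Two marked points, both interior or both on the boundary, can be summed with weight $a+b$. The functions (\ref{marked}) are unchanged by $t\mapsto-t$, and we may apply this reflection to one of the two charts. Hence {\em both isotopy classes of identifications of the two circles or arcs can be realized}.

An interior marked point can also be replaced by a cross-cap. Indeed, for $u=a$, $v=b$, $w=a+b$, all exponents in (\ref{cylinder}) are even. So the action descends to the M\"obius band obtained from the strip by $(r,\varphi)\sim(-r,\varphi+\pi)$. We attach this band along its part $r>0$, as before.

\begin{lemma}\label{blocks}
For every $k\geq 1$ there is an effective action of $\jj_d$ on the sphere with at least $k$ marked points. There is also one on the disc with at least $k$ marked points in the interior and at least $k$ on the boundary.
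\end{lemma}

\begin{proof}
Take $u=e$, $v=f$, $\eps=(+,+)$, so that (\ref{plane}) is the identity. Take $w=a=-4d\,e-4f$. On the cylinder we get
\[ x=r^{-4d}C,\qquad y=r^{-4}S. \]
Attach a copy of the standard plane to each half of the cylinder by this map. This gives a sphere $\Sigma$ with an effective action. Its hemisphere $r\geq0$ is a disc $D$ with an action.

Let $p_+$ and $p_-$ be the points of the equator with $\varphi=0$ and $\varphi=\pi$. Near them,
\[ s=r|C|^{-1/(4d)},\qquad t=S|C|^{-1/d} \]
are coordinates in which $x=\pm s^{-4d}$ and $y=s^{-4}t$. So $p_\pm$ has type $(a,f,(\pm,+))$, both in $\Sigma$ and in $D$.

Take copies $\Sigma_1,\dots,\Sigma_{2k}$ of $\Sigma$. Sum $\Sigma_{2j-1}$ and $\Sigma_{2j}$ at their points $p_+$, and sum $\Sigma_{2j}$ and $\Sigma_{2j+1}$ at their points $p_-$, always with weight $b$. The result is a sphere $\Sigma'$. The same procedure applied to $D$ gives a disc $D'$.

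Near each of the $k$ necks coming from the points $p_+$, formula (\ref{cylinder}) reads
\[ x=(rC)^{-4d},\qquad y=r^{-2}C^{-4}S. \]
At the point $r=0$, $\varphi=\pi/2$, the coordinates $s=CS^{-1/2}$, $t=rS^{1/2}$ turn this into (\ref{marked}). So $\Sigma'$ has $k$ marked points, and $D'$ has $k$ marked boundary points.

At the point $r=0$, $\varphi=0$, the coordinates $s=rC$, $t=SC^{-2}$ give $x=s^{-4d}$ and $y=s^{-2}t$. So $\Sigma'$ and $D'$ both have an interior point of type $(b,f,(+,+))$. Their sum at these points, with weight $b+2f$, is the required disc.
\end{proof}

\begin{corollary}\label{compact}
For every $k$, every compact surface has an effective action of $\jj_d$ with at least $k$ marked points in the interior and at least $k$ on each boundary component.
\end{corollary}

\begin{proof}
Start from a sphere with sufficiently many marked points. Make handles by summing pairs of them, and make cross-caps as explained above. Make boundary components by summing with discs from lemma \ref{blocks} at interior marked points. By the classification of compact surfaces, this produces all of them.
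\end{proof}

\subsection{The general case}

\begin{proof}[Proof of theorem \ref{surfaces}]
Let $M$ be a surface, and choose a proper smooth function $\rho:M\to[0,\infty)$. Choose an increasing sequence, tending to infinity, of common regular values of $\rho$ and $\rho|_{\partial M}$. The corresponding levels form a locally finite family of disjoint curves. Each is a circle in the interior or a compact arc with its endpoints on $\partial M$.

Cut $M$ along these curves, and close the cuts with discs and half-discs. We obtain compact surfaces $N_i$, each with finitely many distinguished points, namely the centres of the added discs and half-discs. These points come in pairs, and $M$ is recovered topologically by taking sums at all the pairs.

Give $N_i$ an action as in corollary \ref{compact}, with $k$ at least its number of distinguished points. By an isotopy of $N_i$ we may assume that all these points are marked. (On a boundary circle only their cyclic order has to be respected.) Now take the sums of lemma \ref{sum} at all pairs, with weight $a+b$. At each pair choose the charts so that the identification lies in the isotopy class prescribed by $M$. The resulting analytic surface is homeomorphic, hence diffeomorphic, to $M$. It carries an effective action of $\jj_d$.

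Every field of this action is tangent to the boundary and to the necks. A trajectory therefore stays either in one neck or in one punctured surface $N_i$. These sets have compact closure in $M$, so all the fields are complete. Theorem \ref{palais} gives the action of $J_d$.
\end{proof}

\section{When does the triangular group act?}\label{high}

\subsection{An obstruction}

The examples of section \ref{two} are given locally by monomials. We now show that this is forced in every dimension, and deduce the following.

\begin{theorem}\label{obstruction}
If $\st(n+1)$ acts effectively and analytically on an $n$-manifold $M$, then every relatively compact open subset of $M$ is stably split. If $M$ has finite homotopy type, then $M$ is stably split.
\end{theorem}

\begin{corollary}\label{counter}
Let $n\geq4$. Neither $\ST(n+1)$ nor its Lie algebra acts effectively and analytically on the closed manifold $\CP^2\times(S^1)^{n-4}$, or on the open manifold $(\CP^2\setminus\{\mathrm{point}\})\times\R^{n-4}$.
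\end{corollary}

We need two lemmas. A {\em meromorphic} function is one which is locally a quotient of real analytic functions.

\begin{lemma}\label{eigen}
Under the hypothesis of theorem \ref{obstruction}, there are analytic vector fields $\theta_1,\dots,\theta_n$ and nonzero meromorphic functions $y_1,\dots,y_n$ on $M$ such that $\theta_iy_j=\delta_{ij}y_j$.
\end{lemma}

\begin{proof}
We identify matrices with the fields by which they act. Write $e_{ij}$ for the matrix units, and put $z:=e_{1,n+1}$. Let $\hh$ be the ideal spanned by $z$ and the pairs $e_{1j},e_{j,n+1}$, where $2\leq j\leq n$. It is a Heisenberg algebra of dimension $2n-1$ with centre $\R z$.

Choose $p\in M$ with $z(p)\neq0$, and let $\hh_p\subset\hh$ be the subalgebra of fields vanishing at $p$. Since $z\notin\hh_p$, this subalgebra is abelian. It maps injectively onto an isotropic subspace of the symplectic space $\hh/\R z$. So $\dim\hh_p\leq n-1$. As $\dim M=n$, equality holds, and evaluation $\hh\to T_pM$ is surjective.

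Let $\mathfrak t$ be the diagonal subalgebra. Choose $h\in\mathfrak t$ whose differences $h_{ii}-h_{jj}$, for $i<j$, are nonzero and pairwise distinct. There is an $X\in\hh$ with $(h+X)(p)=0$. The matrix $h+X$ is conjugate to $h$ by a unipotent upper triangular matrix, and this conjugation preserves $\hh$ and $z$. Composing the action with it, we may assume that $h(p)=0$.

Now $\hh_p$ is stable under $\operatorname{ad}h$, so it is spanned by matrix units. Being abelian of dimension $n-1$, it contains exactly one member of each pair $e_{1j},e_{j,n+1}$. Let $D_1,\dots,D_n$ be the matrix units of $\hh$ outside $\hh_p$. Their values at $p$ form a basis of $T_pM$. Define $\alpha_j\in\mathfrak t^*$ by
\[ [\theta,D_j]=\alpha_j(\theta)D_j\qquad(\theta\in\mathfrak t). \]
A diagonal matrix killed by all $\alpha_j$ has equal diagonal entries and trace zero. So the $\alpha_j$ form a basis of $\mathfrak t^*$. Let $\theta_1,\dots,\theta_n\in\mathfrak t$ satisfy $\alpha_j(\theta_i)=-\delta_{ij}$.

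By analyticity the $D_j$ are independent on a dense open set. Cramer's rule gives meromorphic functions $y_j$ with $h=\sum_jy_jD_j$. They are analytic near $p$ and vanish at $p$. Evaluating $[h,D_j]=\alpha_j(h)D_j$ at $p$ gives $(D_jy_j)(p)=-\alpha_j(h)\neq0$, so $y_j\neq0$. Finally,
\[ 0=[\theta_i,h]=\sum_j(\theta_iy_j-\delta_{ij}y_j)D_j. \qedhere \]
\end{proof}

\begin{lemma}\label{crossing}
Let $\theta_i,y_j$ be as in lemma \ref{eigen}, and let $q\in M$. Near $q$ one has
\[ y_j=g_j\prod_{l=1}^k f_l^{m_{lj}}, \]
where the $g_j$ are analytic units and $f_1,\dots,f_k$ are part of a real analytic coordinate system centred at $q$. The vectors $m_l=(m_{l1},\dots,m_{ln})\in\Z^n$ are nonzero and pairwise distinct, and $f_l$ divides $\theta_if_l$ for all $i,l$.
\end{lemma}

\begin{proof}
Complexify near $q$ and factor the $y_j$ in the ring of holomorphic germs. This gives the displayed formula, with pairwise non-associate irreducible germs $f_l$ and nonzero vectors $m_l$. Put
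\[ \eta_j:=\frac{dy_j}{y_j}=\frac{dg_j}{g_j}+\sum_l m_{lj}\frac{df_l}{f_l}, \]
so that $\eta_j(\theta_i)=\delta_{ij}$. Given $l$, choose $j$ with $m_{lj}\neq0$. Multiply the last equation by $f_1\cdots f_k$ and reduce modulo $f_l$. This shows that $f_l$ divides $\theta_if_l$.

Put $\Theta_l:=\sum_jm_{lj}\theta_j$. Every meromorphic $1$-form satisfies $\omega=\sum_j\omega(\theta_j)\eta_j$. If $\omega$ is holomorphic or equal to $df_l/f_l$, the coefficients $\omega(\theta_j)$ are holomorphic. Multiplying by $f_l$, we get an equality of covectors
\[ f_l\,\omega=\omega(\Theta_l)\,df_l \]
at the generic points of $\{f_l=0\}$, where $df_l\neq0$. For holomorphic $\omega$ the left side is zero. So $\Theta_l$ vanishes on $\{f_l=0\}$, that is,
\[ \Theta_l=f_l\,\xi_l \]
for a holomorphic field $\xi_l$. For $\omega=df_l/f_l$ we find $\xi_lf_l=1$ on $\{f_l=0\}$, and in particular at $q$.

If $l'\neq l$, then $f_{l'}$ divides $\Theta_lf_{l'}=f_l\cdot\xi_lf_{l'}$, so it divides $\xi_lf_{l'}$. Therefore $(\xi_lf_{l'})(q)=\delta_{ll'}$ for all $l,l'$, and the $df_l(q)$ are independent.

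If $m_l=m_{l'}$ with $l\neq l'$, then $f_l\xi_l=f_{l'}\xi_{l'}$. This makes $\xi_l$ divisible by $f_{l'}$, which contradicts $(\xi_lf_l)(q)=1$. So the $m_l$ are distinct.

Since the $y_j$ are real, complex conjugation permutes the hypersurfaces $\{f_l=0\}$ and preserves their vectors $m_l$. Hence it preserves each hypersurface. The $f_l$ can thus be chosen real, and then the $g_j$ are real too.
\end{proof}

\begin{proof}[Proof of theorem \ref{obstruction}]
For $m\in\Z^n\setminus\{0\}$, let $Z_m$ be the set of points at which $m$ is one of the vectors of lemma \ref{crossing}. By that lemma the nonempty $Z_m$ are closed smooth hypersurfaces, forming a locally finite family with normal crossings.

Let $U$ be a relatively compact open set, and let $Z_{m_1},\dots,Z_{m_N}$ be the hypersurfaces which meet it. Choose smooth line bundles $L_l$ on $U$, with connections $\nabla$ and with sections $\sigma_l$ vanishing transversally exactly on $Z_{m_l}\cap U$. If $F$ is a local equation of $Z_{m_l}$, then $\nabla\sigma_l/\sigma_l$ differs from $dF/F$ by a smooth form. By lemma \ref{crossing}, the functions and forms
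\[ c_{il}:=\frac{\nabla_{\theta_i}\sigma_l}{\sigma_l},\qquad
\beta_j:=\frac{dy_j}{y_j}-\sum_lm_{lj}\frac{\nabla\sigma_l}{\sigma_l} \]
therefore extend smoothly to $U$.

Consider the bundle map
\[ TU\oplus\R^N\longrightarrow L_1\oplus\cdots\oplus L_N,\qquad
(X,c)\longmapsto(\nabla_X\sigma_l-c_l\sigma_l)_l. \]
It is surjective at each point. Indeed, by transversality the components with $\sigma_l=0$ can be prescribed by choosing $X$, and the others by choosing $c$. So its kernel has rank $n$.

The sections $(\theta_i,(c_{il})_l)$ lie in this kernel. The linear form $\beta_j(X)+\sum_lm_{lj}c_l$ takes the value $\delta_{ij}$ on the $i$-th of them. They are thus independent everywhere, and the kernel is trivial. We conclude that
\[ TU\oplus\R^N\cong\R^n\oplus L_1\oplus\cdots\oplus L_N. \]

If $M$ has finite homotopy type, its identity map is homotopic to a map into such a set $U$. Pulling back the splitting proves the second statement.
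\end{proof}

\begin{proof}[Proof of corollary \ref{counter}]
Both manifolds contain a sphere $\CP^1$ on which the second Stiefel--Whitney class of the tangent bundle is nonzero. All real line bundles on this sphere are trivial, so no neighbourhood of it is stably split.
\end{proof}

\subsection{The converse for the Lie algebra}

In both converses we use the vectors
\begin{equation}\label{weights}
v_l=(v_{l1},\dots,v_{ln}):=2\big((l+1)^{n-1},\dots,l+1,1\big),\qquad l=1,2,\dots
\end{equation}
Their entries are even, positive and strictly decreasing. Any $n$ of them are linearly independent, by Vandermonde's determinant.

\begin{theorem}\label{open}
The Lie algebra $\st(n+1)$ acts effectively and analytically on every stably split open $n$-manifold.
\end{theorem}

\begin{proof}
Write $TM\oplus\R^{N-n}\cong L_1\oplus\cdots\oplus L_N$. Let $W$ be the open set of points $(z,w)\in\R^n\times\R^N$ at which at most $n$ of the $w_l$ vanish. The group $\R^N$ acts on $W$ by
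\[ \tau\cdot(z,w)=\Big(z+\sum_l\tau_lv_l,\ (e^{\tau_l}w_l)_l\Big). \]
This action is free, by the independence of the $v_l$. Its orbits form an analytic foliation of codimension $n$. Put
\[ y_i:=e^{z_i}\prod_lw_l^{-v_{li}},\qquad y_{n+1}:=1,\qquad
\theta_i:=\partial_{z_i},\qquad D_{ij}:=y_jy_i^{-1}\theta_i\quad(i<j). \]
For $i<j$ the exponents of the $w_l$ in $y_j/y_i$ are positive, so these fields are analytic on $W$. They satisfy the same bracket relations as (\ref{standard}). They are invariant under $\R^N$ and under all sign changes of the $w_l$. In particular they induce an action of $\st(n+1)$ on every local leaf space.

Give each $L_l$ the structure group $\{\pm1\}$, and let $V\to M$ be the associated flat bundle with fibre $W$. It is an open subset of the total space of $\R^n\oplus L_1\oplus\cdots\oplus L_N$. In a flat trivialization $U\times W$, the products of $U$ with the orbits define a foliation. These fit together to a foliation of $V$ of codimension $n$. Let $\nu$ be its normal bundle.

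Choose mutually transverse sections of the $L_l$. At most $n$ of them vanish at any point, so together with $z=0$ they give a section $\sigma:M\to V$. We have
\[ \sigma^*\nu\oplus\R^N\cong\R^n\oplus L_1\oplus\cdots\oplus L_N\cong TM\oplus\R^N. \]
An open $n$-manifold has the homotopy type of a complex of dimension less than $n$. Over such a complex, stably isomorphic bundles of rank $n$ are isomorphic. So $TM\cong\sigma^*\nu$, and theorem \ref{GP} provides a map $g:M\to V$ transverse to the foliation.

The compositions of $g$ with the projections to local leaf spaces are local diffeomorphisms, with analytic transition maps. They define an analytic structure on $M$, and the actions on the local leaf spaces pull back to an action on $M$. On the dense open set where no $w_l$ vanishes, the $y_i$ are local coordinates and the action is (\ref{standard}). So it is effective.
\end{proof}

\subsection{A stable converse for the group}

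\begin{theorem}\label{stable}
Let $M$ be a stably split $k$-manifold of finite homotopy type. For all large $n$, the group $\ST(n+1)$ acts effectively and analytically on $M\times\R^{n-k}$.
\end{theorem}

\begin{proof}
Let $K$ be a finite simplicial complex, with vertices $1,\dots,q$, which is homotopy equivalent to $M$. Put
\[ O:=\{w\in\R^q \mid \text{some } w_l \text{ is positive, and } \{l\mid w_l\geq0\} \text{ is a simplex of } K\}. \]
This set is open and is invariant under positive scalings of the coordinates. It is covered by the sets $O_l:=O\cap\{w_l>0\}$. The intersection of the $O_l$ with $l\in I$ is nonempty exactly when $I$ is a simplex. In that case it is star-shaped about the point with coordinates $1$ on $I$ and $-1$ elsewhere. By the nerve theorem, $O$ is homotopy equivalent to $K$, hence to $M$.

Write $TM\oplus\R^{N-k}\cong L_1\oplus\cdots\oplus L_N$, and give the $L_l$ the structure group $\{\pm1\}$. Let $Y$ be the total space of the pullback of their sum to $O$, and put $n:=q+N$. We claim that $\ST(n+1)$ acts effectively and analytically on $Y$.

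The manifold $Y$ has local coordinates $w_1,\dots,w_n$, of which the last $N$ are defined up to sign. The fields $w_l\partial_{w_l}$ are globally defined and complete. Let $Z\subset Y$ be the set where some $w_l$ vanishes, and call the components of $Y\setminus Z$ {\em chambers}. With the vectors (\ref{weights}), put
\[ y_i:=\prod_{l=1}^nw_l^{-v_{li}},\qquad y_{n+1}:=1. \]
Then $y=(y_1,\dots,y_n)$ maps each chamber diffeomorphically onto $(0,\infty)^n$. Pull back the fields (\ref{standard}) by $y$. The $\theta_i$ become constant combinations of the $w_l\partial_{w_l}$. For $i<j$ the monomial $y_j/y_i$ is divisible by every $w_l$. So the $D_{ij}$ extend analytically to $Y$ and vanish on $Z$.

To each chamber attach a copy of $\R^n$, identifying the chamber with $(0,\infty)^n$ by $y$. The resulting space $X$ has an analytic atlas and an action of $\st(n+1)$. As a set, it is the disjoint union of $Z$ and the copies of $\R^n$.

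Let $\psi:(0,\infty)\to\R$ be a diffeomorphism which is the identity on $[1,\infty)$. Map $Y$ to $X$ by the identity on $Z$, and by $(\psi(y_1),\dots,\psi(y_n))$ from each chamber to its copy of $\R^n$. All $y_i$ tend to infinity at the points of $Z$, so this map is the identity near $Z$. It is therefore a bijective local diffeomorphism. Hence $X$ is Hausdorff and diffeomorphic to $Y$.

Each field (\ref{standard}) is complete on each copy of $\R^n$. It is also complete on $Z$, where it is either zero or a combination of the $w_l\partial_{w_l}$. So theorem \ref{palais} proves the claim.

Adding $j$ trivial line bundles to the list $L_1,\dots,L_N$ replaces $Y$ by $Y\times\R^j$. Thus $\ST(n+j+1)$ acts effectively and analytically on $Y\times\R^j$ for every $j$. The homotopy equivalence $Y\to M$ pulls $TM$ back to a bundle stably isomorphic to $TY$. By theorem \ref{MH}, $Y\times\R^j$ is diffeomorphic to $M\times\R^{n-k+j}$ for all large $j$.
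\end{proof}

Theorems \ref{obstruction}, \ref{open} and \ref{stable} combine to the following classification.

\begin{corollary}\label{class}
For an $n$-manifold $M$ of finite homotopy type, the following are equivalent:
\begin{enumerate}
\item $M$ is stably split;
\item $\st(n+2)$ acts effectively and analytically on $M\times\R$;
\item $\ST(n+m+1)$ acts effectively and analytically on $M\times\R^m$ for all large $m$.
\end{enumerate}
If $M$ is open, they are also equivalent to the existence of an effective analytic action of $\st(n+1)$ on $M$.
\end{corollary}

It also shows that Hirsch's hypothesis of parallelizability is necessary in the simply connected case.

\begin{corollary}
A simply connected open $n$-manifold of finite homotopy type has an effective analytic action of $\mathfrak{sl}(n+1,\R)$ if and only if it is parallelizable.
\end{corollary}

\begin{proof}
One direction is \cite[Corollary 6]{H10}. For the other, restrict the action to $\st(n+1)$. All real line bundles on the manifold are trivial, so the tangent bundle is stably trivial by theorem \ref{obstruction}. As the manifold is open, it is trivial.
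\end{proof}

\section{Dimension three and open problems}\label{final}

\subsection{Low dimensions}

\begin{lemma}\label{low}
Every manifold of dimension at most $3$ is stably split.
\end{lemma}

\begin{proof}
Over a complex of dimension at most $3$, a real vector bundle is determined stably by its Stiefel--Whitney classes $w_1$ and $w_2$. For closed manifolds of dimension at most $3$, Wu's formula gives $w_2=w_1^2$. This relation then holds for open ones too: it can be tested on compact pieces, and these embed in their doubles. If $L$ is the orientation line bundle, $L\oplus L\oplus L$ has the same classes $w_1,w_2$ as the tangent bundle.
\end{proof}

Together with theorem \ref{open} and corollary \ref{counter}, this gives a sharp bound.

\begin{corollary}
The Lie algebra $\st(n+1)$ acts effectively and analytically on every open $n$-manifold if and only if $n\leq3$.
\end{corollary}

\subsection{Problems}

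By lemma \ref{low} our obstruction vanishes in dimension three. On the other hand, theorem \ref{open} gives no control of completeness and does not apply to closed manifolds. So the first question of the introduction stays open in this one dimension.

\begin{prob}
Does $\ST(4)$ act effectively and analytically on every $3$-manifold?
\end{prob}

On a closed manifold, lemma \ref{crossing} shows that the diagonal subgroup gives a nondegenerate action of $\R^n$ of the kind studied by Zung and Minh \cite{ZM}. We do not know whether this imposes any restriction beyond theorem \ref{obstruction}.

\begin{prob}
Does $\ST(n+1)$ act effectively and analytically on every closed stably split $n$-manifold?
\end{prob}

\end{document}
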